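\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\eb{\varepsilon}
\def\Dt{\partial_t}
\def\divv{\operatorname{div}}
\def\rot{\operatorname{curl}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Infinite energy solutions with rough forces]{Infinite energy solutions of Navier-Stokes equations in $\R^2$: the optimal class of forces and unbounded growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the damped Navier-Stokes system in the plane is globally well-posed and dissipative in the uniformly local space $L^2_b(\R^2)$ for every divergence free force $g\in W^{-1,2}_b(\R^2)$. This removes the assumption $\rot g\in L^\infty$ of the earlier theory, and the remaining condition is necessary for a weak solution to exist. Without damping, we lower the known bound $t^3$ for the growth of solutions to $t^{5/2+\eb}$, for all divergence free $g\in L^2_b(\R^2)$. We also construct a solution without force or damping which has smooth bounded initial data and grows at least as $\log t$. This answers a question of Gallay and of Chepyzhov and Zelik.
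\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}
This paper is concerned with spatially non-decaying solutions of the system
\begin{equation}\label{NS}
\begin{cases}
\Dt u+(u,\nabla)u+\nabla p=\Delta u-\alpha u+g,\\
\divv u=0,\quad u\big|_{t=0}=u_0,
\end{cases}\qquad x\in\R^2,
\end{equation}
where $\alpha\ge0$ and $g=g(x)$ is divergence free. For $\alpha>0$ it models a layer of viscous fluid with bottom friction, and for $\alpha=0$ it is the classical Navier-Stokes problem. The natural phase space for flows with bounded energy density is the space $H_b$ of divergence free fields in the uniformly local space $L^2_b$ (see Section \ref{s2}).

Global solvability for bounded initial data is due to Giga, Matsui and Sawada \cite{GMS}; see also \cite{ST}. The dissipative theory was built by Zelik \cite{Z}. He proved that if $\alpha>0$ and
\begin{equation}\label{old}
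g\in L^2_b,\qquad \rot g\in L^\infty,
\end{equation}
then \eqref{NS} generates a dissipative semigroup in $H_b$, with a locally compact attractor whose size is at most cubic in the norms \eqref{old}. For $\alpha=0$ he obtained $\|u(t)\|_{L^2_b}\le C(1+t)^5$. Chepyzhov and Zelik \cite{CZ} extended the theory to zero viscosity and replaced the exponent $5$ by $3$, again under \eqref{old}. If $\alpha=0$ and $g=0$, the growth is at most linear, see Gallay \cite{Ga} and \cite{CZ}. All these results rest on the maximum principle for the vorticity, which is the reason for the second condition in \eqref{old}. In \cite{Z} it is avoided only when both $u_0$ and $g$ decay at infinity.

Our main result is that no condition on $\rot g$ is needed, and that $g$ need not even be a function. Let $\alpha>0$ and let $g\in W^{-1,2}_b$ be divergence free. Then every $u_0\in H_b$ gives rise to a unique global weak solution, and for every $\eb>0$
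\begin{equation}\label{main}
\|u(t)\|_{L^2_b}\le C\big(1+\|u_0\|_{L^2_b}+\|g\|_{W^{-1,2}_b}\big)^8e^{-\beta t}+C\big(1+\|g\|_{W^{-1,2}_b}\big)^{3+\eb},
\end{equation}
where $C,\beta>0$ depend only on $\alpha$ and $\eb$. This class of forces cannot be enlarged: if \eqref{NS} has a weak solution on some time interval, then $g\in W^{-1,2}_b$. For $g\in L^2_b$ the last term can be replaced by $C(1+\|g\|_{L^2_b})^{2+\eb}$, which improves the cubic bound of \cite{Z} for large forces, even smooth ones.

For the classical problem $\alpha=0$ we prove that
\begin{equation}\label{up}
\|u(t)\|_{L^2_b}\le C(1+t)^{5/2+\eb}
\end{equation}
for all $u_0,g\in H_b$. This improves both the exponent and the hypothesis of \cite{CZ}. In the case $\alpha=0$, $g=0$, it was left open in \cite{Ga} and \cite{CZ} whether a solution can be unbounded in time at all. It cannot if the flow is periodic in one direction \cite{GS}. We show that in general it can: there is $u_0$, bounded together with all its derivatives, for which
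\begin{equation}\label{low}
\|u(t)\|_{L^2_b}\ge c\log t\quad\text{for all large }t.
\end{equation}
We do not know whether the exponents in \eqref{main} and \eqref{up} are optimal, and the gap between \eqref{low} and the linear upper bound remains. Unlike those of \cite{CZ}, our upper bounds use the viscosity.

We outline the method. Let $M$ bound $\|u(t)\|_{L^2_b}$ on a time interval. As in \cite{Z}, the mean energy in balls of radius $R\sim M$ is bounded independently of $M$, and one has to show that this energy does not concentrate. In place of the maximum principle we use a splitting $\rot u=\eta+\rot m$. The field $m$ is driven by $g$, is transported by $u$ as a one-form, and is subject to a large artificial damping. Its equation contains no pressure, and an energy estimate with a weight that moves with the fluid shows that $m$ is small. The remainder $\eta$ is driven by a smoother force and satisfies an $L^q$-estimate with a loss of only $M^\eb$. Interpolation then gives $M\le CM^{1/2+\eb}$.

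The equation for $m$ is a damped version of the equation for the magnetization (Kuzmin-Oseledets) variable, see \cite{MP}. Absorbing a rough force into a strongly damped linear problem is a familiar device for stochastic equations, see \cite{CrF}. The example \eqref{low} is made of radial vortices, each carried by the rigidly rotating core of the previous one. Inviscid flows of this kind are known, see Crouseilles and Faou \cite{CF} and the remark on embedded vortices in Drivas and Nualart \cite{DN}. We choose the phases so that the velocities first cancel and later add up, and we show that this effect survives viscosity.

Sections \ref{s2} and \ref{s3} collect the facts on weights, pressure and uniqueness, mostly following \cite{Z}. The key estimates are proved in Section \ref{s4}. They yield well-posedness in Section \ref{s5} and dissipativity in Section \ref{s6}. Section \ref{s7} contains the proofs of \eqref{up} and \eqref{low}. An interpolation lemma is proved in the Appendix.

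\section{Preliminaries I: Weights and uniformly local spaces}\label{s2}
Let $B^R_y$ be the ball of radius $R$ centered at $y$. The space $W^{l,q}_b$ is defined by the norm $\sup_y\|v\|_{W^{l,q}(B^1_y)}$, and $L^q_b=W^{0,q}_b$. We abbreviate
$$
\|v\|_b:=\|v\|_{L^2_b},\qquad \|v\|_{b,R}:=\sup_y\|v\|_{L^2(B^R_y)}.
$$
We write $x^\perp=(-x_2,x_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $\rot v=\partial_1v_2-\partial_2v_1$. Thus $\Delta v=\nabla^\perp\rot v$ if $\divv v=0$. We also put $H^\infty:=\bigcap_kW^{k,2}(\R^2)$.

For $R\ge1$ and $y\in\R^2$ we use the weights
$$
\rho_{R,y}(x):=(1+R^{-2}|x-y|^2)^{-3/2},\qquad \theta_y:=\rho_{1,y}.
$$
The weight $\rho=\rho_{R,y}$ varies by a bounded factor on every ball of radius $4R$, and
\begin{equation}\label{rho}
|\nabla\rho|\le \frac{C\rho}{R+|x-y|},\qquad |\Delta\rho|\le CR^{-2}\rho,\qquad \int\rho\,dx=2\pi R^2.
\end{equation}
Since one of $|z-x|$, $|z-y|$ is at least $|x-y|/2$, we also have
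\begin{equation}\label{conv}
\sum_{z\in R\Z^2}\rho_{R,y}(z)\rho_{R,z}(x)\le C\rho_{R,y}(x).
\end{equation}
We denote by $L^s_\rho$ the Lebesgue space for the measure $\rho\,dx$, and set
$$
\|v\|_\rho^2:=\int\rho|v|^2dx,\qquad \|v\|^2_{1,\rho}:=\|v\|_\rho^2+\|\nabla v\|^2_\rho.
$$
Then $\|v\|_\rho\le CR\|v\|_b$ and $\|v\|_{b,R}\le C\sup_y\|v\|_{\rho_{R,y}}$. On bounded subsets of $L^2_b$, convergence in $L^2_\rho$ is the same as convergence in $L^2_{loc}$.

The letter $Q$ denotes a unit square centered at a point of $\Z^2$. We often use the Gagliardo-Nirenberg inequality
\begin{equation}\label{GN}
\|v\|_{L^s(Q)}\le C_s\|v\|_{L^2(Q)}^{2/s}\|v\|_{W^{1,2}(Q)}^{1-2/s},\qquad 2\le s<\infty,
\end{equation}
and then sum over $Q$ with the weight $\rho$. The constants so obtained do not depend on $R$ and $y$. For instance, $s=4$ gives
\begin{equation}\label{cubic}
\int\rho|u||v|^2dx\le C\|u\|_b\|v\|_\rho\|v\|_{1,\rho}.
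\end{equation}

Every divergence free $g\in W^{-1,2}_b$ can be written as
\begin{equation}\label{fh}
g=f+\nabla^\perp h,\qquad f\in H_b,\quad h\in L^2_b,
\end{equation}
with $\|f\|_b+\|h\|_b\le C\|g\|_{W^{-1,2}_b}$. Indeed, the kernel of $(1-\Delta)^{-1}$ decays exponentially, so this operator maps $W^{-1,2}_b$ to $W^{1,2}_b$, and we take $f=(1-\Delta)^{-1}g$, $h=-\rot f$. If $g\in H_b$, we may take $f=g$, $h=0$ instead.

The next lemma recovers the velocity from a split vorticity. We fix a radial $\chi\in C_0^\infty(B^1_0)$ with $\int\chi\,dx=1$ and put $\bar u:=\chi*u$.

\begin{lemma}\label{Ldc}
Let $2<q<\infty$, $\Lambda\ge1$, and let $u,m\in H^\infty$ satisfy
$$
\divv u=0,\qquad\rot u=\eta+\rot m,\qquad \|m\|_b\le1,\qquad\|\eta\|_{L^q_b}\le\Lambda.
$$
Then, with constants depending only on $q$,
\begin{equation}\label{interp}
\|u\|_b\le C\big(r\Lambda+r^{-1}\|u\|_{b,r}\big),\qquad r\ge1.
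\end{equation}
If also $\|u\|_b\le M$, $M\ge3$, then $u=\bar u+w_1+w_2$, where, for all $z\in\R^2$,
\begin{equation}\label{dec}
\|\nabla\bar u\|_{L^\infty}+\|w_1\|_{W^{1,q}_b}\le C\Lambda\log M,\qquad
\|w_2\|_{W^{1,2}(B^1_z)}\le C\|\nabla m\|_{L^2(B^2_z)}.
\end{equation}
\end{lemma}
The proof is given in the Appendix.

\section{Preliminaries II: The pressure and weak solutions}\label{s3}
We fix the pressure as in \cite[Section 3]{Z}. The operator $\mathbb KW:=\sum_{ij}(-\Delta)^{-1}\partial_i\partial_jW_{ij}$ is bounded in $L^s(\R^2)$ for $1<s<\infty$. Away from the origin its kernel $\mathcal K$ is smooth and homogeneous of degree $-2$. For $W\in L^s_{\theta_0}$ and $x\in B^{2R}_z$, put
$$
p_{R,z}(x):=\mathbb K(1_{B^{4R}_z}W)(x)+\int_{|x'-z|>4R}\big(\mathcal K(x-x')-\mathcal K(z-x')\big):W(x')\,dx'.
$$
Two such functions differ by a constant on their common domain. Hence their gradients define a distribution on $\R^2$, denoted by $\nabla P(W)$. The last integral is bounded by $CR^{-2}\int\rho_{R,z}|W|\,dx'$, so H\"older's inequality gives
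\begin{equation}\label{ploc}
\|p_{R,z}\|^s_{L^s(B^{2R}_z)}\le C_s\int\rho_{R,z}|W|^s\,dx.
\end{equation}

\begin{lemma}\label{Lp}
If $u\in H^\infty$ is divergence free and $\rho=\rho_{R,y}$, then
$$
|(\nabla P(u\otimes u),\rho u)|\le CR^{-1}\int\rho|u|^3dx.
$$
\end{lemma}
\begin{proof}
Take a partition of unity $\varphi_z\in C_0^\infty(B^{2R}_z)$, $z\in R\Z^2$, with $|\nabla\varphi_z|\le C/R$. By \eqref{ploc} with $s=3/2$, the left-hand side is at most
$$
\sum_z|(p_{R,z},u\cdot\nabla(\rho\varphi_z))|\le CR^{-1}\sum_z\rho(z)\int\rho_{R,z}|u|^3dx.
$$
It remains to use \eqref{conv}.
\end{proof}

The following notion of solution is that of \cite{Z}.
\begin{definition}\label{Dweak}
A divergence free field $u$ is a weak solution of \eqref{NS} on $[0,T]$ if
$$
\mathcal N_T(u):=\operatorname*{ess\,sup}_{t\in[0,T]}\|u(t)\|_b^2+\sup_y\int_0^T\|\nabla u\|^2_{L^2(B^1_y)}dt<\infty
$$
and \eqref{NS} holds in distributions with $\nabla p=\nabla P(u\otimes u)$.
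\end{definition}
By \eqref{GN}, such a field is bounded in $L^4((0,T)\times B^1_y)$ uniformly in $y$. If $g\in W^{-1,2}_b$, then \eqref{ploc} gives $\Dt u\in L^2(0,T;W^{-1,2}_{loc})$. So $u\in C([0,T],L^2_{loc})$, the initial condition makes sense, and localized energy identities are legitimate.

\begin{remark}\label{Rnec}
Suppose that a weak solution exists for some distribution $g=g(x)$. Integrate the equation in time against a function in $C_0^\infty(0,T)$ of integral one. The resulting averages of $\Dt u$, $u$, $\nabla u$ and $u\otimes u$ lie in $L^2_b$, and $\nabla P$ maps $L^2_b$ to $W^{-1,2}_b$ by \eqref{ploc}. Hence $g\in W^{-1,2}_b$. Taking the divergence gives $\divv g=0$. Thus our assumptions on $g$ are necessary.
\end{remark}

The uniqueness proof of \cite[Theorem 4.2]{Z} extends to these forces. We need the following form of it.

\begin{proposition}\label{Pstab}
Let $u_1,u_2$ be weak solutions with forces $g_i=f_i+\nabla^\perp h_i$ as in \eqref{fh}, and let $\mathcal N_T(u_i)\le N$. Put $w=u_1-u_2$, $f=f_1-f_2$, $h=h_1-h_2$. Then, uniformly in $y$,
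$$
\sup_{t\le T}\|w(t)\|^2_{\theta_y}+\int_0^T\|\nabla w\|^2_{\theta_y}dt\le C_{N,T}\big(\|w(0)\|^2_{\theta_y}+\|f\|^2_{\theta_y}+\|h\|^2_{\theta_y}\big).
$$
\end{proposition}
\begin{proof}
For $z\in\Z^2$ let $\psi\in C_0^\infty(B^2_z)$ be a translate of a fixed cut-off, equal to one on $B^1_z$. Test the equation for $w$ with $2\psi^2w$. By Ladyzhenskaya's inequality,
$$
|((w,\nabla)u_2,\psi^2w)|\le C\|\nabla u_2\|_{L^2(B^2_z)}\|\psi w\|_{L^2}\|\nabla(\psi w)\|_{L^2}.
$$
After integration by parts, the term $(u_1,\nabla)w$ contributes at most $C_N\|w\|^2_{L^4(B^2_z)}$. The pressure contributes at most $C\|p_{1,z}\|_{L^{4/3}(B^2_z)}\|w\|_{L^4(B^2_z)}$, where $p_{1,z}$ corresponds to $W=w\otimes u_1+u_2\otimes w$. We have $\|W\|_{L^{4/3}(Q)}\le C_N\|w\|_{L^4(Q)}$. So by \eqref{ploc}, H\"older's inequality and \eqref{GN}, both contributions are at most $C_N\|w\|_{\theta_z}\|w\|_{1,\theta_z}$. Therefore
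\begin{multline*}
\frac d{dt}\|\psi w\|^2_{L^2}+\|\nabla(\psi w)\|^2_{L^2}\le C\|\nabla u_2\|^2_{L^2(B^2_z)}\|\psi w\|_{L^2}^2\\
+C_N\big(\|w\|_{\theta_z}\|w\|_{1,\theta_z}+\|f\|^2_{\theta_z}+\|h\|^2_{\theta_z}\big).
\end{multline*}
Apply Gronwall's inequality for each $z$, multiply by $\theta_y(z)$ and sum using \eqref{conv}. With $\theta=\theta_y$, this gives
$$
\|w(t)\|^2_\theta+\int_0^t\|\nabla w\|^2_\theta\,ds\le C_{N,T}\Big(\|w(0)\|^2_\theta+\|f\|^2_\theta+\|h\|^2_\theta+\int_0^t\|w\|_\theta\|w\|_{1,\theta}\,ds\Big).
$$
The inequalities of Young and Gronwall finish the proof.
\end{proof}

\section{A priori estimates: energy and vorticity}\label{s4}
In this section $g=f+\nabla^\perp h$, where $u_0,f,h\in C_0^\infty(\R^2)$ and $\divv u_0=\divv f=0$. By the classical finite energy theory, \eqref{NS} has a global solution $u\in C^1([0,\infty),H^\infty)$ with $p=\mathbb K(u\otimes u)$. We call such solutions \emph{smooth}. Fix any numbers $G_0,G_1,A$ with
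\begin{equation}\label{GA}
G_0\ge\max\{1,\|f\|_b\},\quad G_1\ge\|h\|_b,\quad A\ge\max\{3,G,\|u_0\|_b\},
\end{equation}
where $G:=G_0+G_1$. Fix also $T>0$, $\sigma\in(0,1]$ and $M$ such that
\begin{gather}
\sigma\le\max\{\alpha,1/T\},\label{sig}\\
M\ge\max\Big\{A,\ \sigma^{-1},\ \sup_{t\le T}\|u(t)\|_b\Big\}.\label{M}
\end{gather}
The constants in this section are independent of all these numbers, of $\alpha$, and of the solution. Condition \eqref{sig} lets us treat $\alpha>0$ and $\alpha=0$ together. It ensures that, for $k>0$, $Y,F\ge0$ and $t\le T$, the inequality $Y'+k(\alpha-\sigma)Y+\sigma Y\le F$ implies
\begin{equation}\label{gron}
Y(t)\le e^k\Big(Y(0)e^{-\sigma t}+\int_0^te^{-\sigma(t-s)}F(s)\,ds\Big).
\end{equation}
The mean velocity and the vorticity will be bounded in terms of
$$
V(t):=\sigma^{-1}G+Ae^{-\sigma t/2}\quad\text{and}\quad \Phi(t):=K+\sigma^{-1/2}A^5e^{-\sigma t/2},
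$$
respectively, where $K:=\sigma^{-1/2}G_0+\sigma^{-1}G_1^2$. We begin with the weighted energy estimate, in the spirit of \cite{Z}.

\begin{lemma}\label{Len}
There are constants $c_0\in(0,1)$ and $C_1\ge1$ with the following properties. First,
\begin{equation}\label{loc}
\|u(t)\|_b\le CA\quad\text{for}\quad t\le t_0:=c_0A^{-2}.
\end{equation}
Second, let $R\ge C_1M/\sigma$ and $\rho=\rho_{R,y}$. Then for $t\le T$ and for intervals $I\subset[0,T]$ of length at most one,
\begin{equation}\label{en}
\|u(t)\|_{b,R}\le CRV(t),\qquad\int_I\|u\|^2_{1,\rho}\,dt\le CR^2M^3.
\end{equation}
\end{lemma}
\begin{proof}
Multiply \eqref{NS} by $2\rho u$. By \eqref{rho}, Lemma \ref{Lp} and \eqref{cubic}, for every $R\ge1$,
\begin{multline*}
\frac d{dt}\|u\|_\rho^2+2\alpha\|u\|^2_\rho+2\|\nabla u\|^2_\rho\\
\le CR^{-1}(1+\|u\|_b)\|u\|_\rho\|u\|_{1,\rho}+CRG\|u\|_{1,\rho}.
\end{multline*}
For $R=1$ we absorb the gradient, integrate, and take the supremum over $y$. This gives $\|u(t)\|_b^2\le CA^2+C\int_0^t(A^4+\|u\|_b^4)\,ds$, and \eqref{loc} follows by continuity.

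If $R\ge C_1M/\sigma$ and $C_1$ is large, the right-hand side is at most $\sigma\|u\|^2_{1,\rho}+C\sigma^{-1}R^2G^2$. Hence
$$
\frac d{dt}\|u\|^2_\rho+(2\alpha-\sigma)\|u\|^2_\rho+\|\nabla u\|^2_\rho\le C\sigma^{-1}R^2G^2.
$$
The first bound in \eqref{en} follows from \eqref{gron}. The second follows by integrating over $I$, since $\|u\|_\rho\le CRM$ and $\sigma^{-1}G^2\le M^3$.
\end{proof}

The next proposition replaces the maximum principle.

\begin{proposition}\label{Pvort}
Let $\eb\in(0,1)$ and $q=4+24/\eb$. For every $t\in[t_0,T]$ we can write $\rot u(t)=\eta+\rot m$, where $m\in H^\infty$ and
$$
\|m\|_b\le1,\qquad\|\eta\|_{L^q_b}\le C_\eb M^\eb\Phi(t).
$$
\end{proposition}
\begin{proof}
Constants in this proof may depend on $\eb$. We will choose first a small $\kappa\in(0,1)$ and then a large $L_0\ge8$, both depending only on $\eb$. Last we choose $\delta\in(0,1)$, which may depend on the solution and on all the parameters. No constant $C$ depends on $L_0$ or $\delta$.

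\emph{Step 1. The splitting.} Put $L=L_0M^\eb$ and
$$
\lambda(t):=L\Big(K+\frac{\sigma^{-1/2}Ae^{-\sigma t/2}}{(\delta+\min\{t,t_0\})^2}\Big),\qquad
\Lambda(t):=\frac{\kappa\lambda(t)^{1-1/q}}{\log M}.
$$
Let $\mu(t):=2/(\delta+t)$ for $t<t_0$ and $\mu(t):=0$ for $t\ge t_0$. Then $\mu\ge1$ on $[0,t_0)$, and
\begin{equation}\label{lam}
0\le-\lambda'\le(\mu+\sigma/2)\lambda,\qquad \lambda\ge L\big(K+\tfrac18\sigma^{-1/2}A\mu^2\big).
\end{equation}
In particular, $\lambda\ge\max\{L,\mu\}$. For large $L_0$ we also have $1\le\Lambda\le\lambda$.

Let $m\in C^1([0,T],H^\infty)$ solve the linear parabolic system
\begin{equation}\label{m}
\Dt m+(u,\nabla)m+\sum_{j=1}^2m_j\nabla u_j-\Delta m+(\alpha+\lambda)m=g,\qquad m(0)=0.
\end{equation}
We do not require $m$ to be divergence free. The two terms containing $u$ add up to $\nabla(u\cdot m)+u^\perp\rot m$, whose curl is $(u,\nabla)\rot m$. Therefore $\eta:=\rot(u-m)$ satisfies
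$$
\Dt\eta+(u,\nabla)\eta-\Delta\eta+\alpha\eta=\lambda\rot m.
$$
Adding $\mu\eta=\mu\rot(u-m)$ to both sides, we get
\begin{equation}\label{eta}
\Dt\eta+(u,\nabla)\eta-\Delta\eta+(\alpha+\mu)\eta=\rot b,\qquad b:=(\lambda-\mu)m+\mu u.
\end{equation}
The extra damping $\mu$ will remove the dependence on $\rot u_0$.

Since $\Lambda(0)\to\infty$ as $\delta\to0$, the inequalities
\begin{equation}\label{boot}
\|m(t)\|_b\le\kappa,\qquad\|\eta(t)\|_{L^q_b}\le\Lambda(t)
\end{equation}
are strict at $t=0$ if $\delta$ is small. Both norms are continuous in $t$. Let $[0,T_*]\subset[0,T]$ be the maximal interval on which \eqref{boot} holds. We will show that both bounds hold there with an extra factor $1/2$. Then $T_*=T$, and the proposition follows, because $\Lambda\le\lambda\le c_0^{-2}L\Phi$ for $t\ge t_0$. From now on $t\le T_*$.

\emph{Step 2. The estimate for $m$.} Put
$$
\mathcal E(t,y):=\|m(t)\|^2_{\theta_y},\qquad\mathcal D(t,y):=\|\nabla m(t)\|^2_{\theta_y}.
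$$
Multiply \eqref{m} by $2\theta_ym$, and use \eqref{rho} and $\nabla_y\theta_y=-\nabla_x\theta_y$. This gives
\begin{multline}\label{E1}
(\Dt+\bar u(t,y)\cdot\nabla_y)\mathcal E+2\lambda\mathcal E+2\mathcal D\\
\le C\big(\mathcal E+G_0\mathcal E^{1/2}+G_1(\mathcal E+\mathcal D)^{1/2}+J\big),
\end{multline}
where
$$
J:=\int\theta_y(x)\Big(|\nabla u(x)|+\frac{|u(x)-\bar u(y)|}{1+|x-y|}\Big)|m(x)|^2dx.
$$
By \eqref{boot}, Lemma \ref{Ldc} applies. The bracket in $J$ is at most
$$
2\|\nabla\bar u\|_{L^\infty}+|w_1|+|\nabla w_1|+|w_2|+|\nabla w_2|.
$$
Let $Q$ have center $z$. By \eqref{dec}, \eqref{GN} and \eqref{boot}, the integral over $Q$ of the bracket times $|m|^2$ is at most
\begin{multline*}
C\Lambda\log M\,\|m\|^2_{L^{2q/(q-1)}(Q)}+C\|\nabla m\|_{L^2(B^2_z)}\|m\|^2_{L^4(Q)}\\
\le C\kappa\big(\lambda\|m\|^2_{L^2(Q)}\big)^{1-1/q}\|m\|^{2/q}_{W^{1,2}(Q)}+C\kappa\|m\|^2_{W^{1,2}(B^2_z)}.
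\end{multline*}
Young's inequality and summation give $J\le C\kappa(\lambda\mathcal E+\mathcal D)$, with $C$ independent of $\kappa$. We fix $\kappa$ so small that the term with $J$ in \eqref{E1} is at most $\frac12(\lambda\mathcal E+\mathcal D)$. For large $L_0$ we then obtain
\begin{equation}\label{E2}
(\Dt+\bar u\cdot\nabla_y)\mathcal E+\lambda\mathcal E+\mathcal D\le C(\lambda^{-1}G_0^2+G_1^2)\le C\sigma K.
\end{equation}
Integrate along the trajectories of $\bar u$. Since $\mathcal E(0)=0$ and $\lambda$ decreases, we get $\mathcal E\le C\sigma K/\lambda$. Thus
\begin{equation}\label{msmall}
\|m\|_b^2\le C\sigma K/\lambda\le C/L_0,
\end{equation}
and $\|m\|_b\le\kappa/2$ if $L_0$ is large.

Now let $\rho=\rho_{R,x_0}$, where $x_0$ is arbitrary, $R=C_2M^2$, and $C_2=C_2(q)\ge C_1$ will be fixed in Step 3. Note that $R\ge C_2M/\sigma$. Multiply \eqref{E2} by $\rho(y)$ and integrate over $I\times\R^2$, where $I\subset[0,T_*]$ has length at most one. We have $\divv\bar u=0$, $|\bar u|\le CM$, $\mathcal E\le C$ and $\sigma K\le2M^2$. Hence $\int_I\int\rho\,(\mathcal E+\mathcal D)\,dy\,dt\le CR^2M^2$. Since $\int\rho(y)\theta_y(x)\,dy\ge c\rho(x)$, this and \eqref{en} give
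$$
\int_I\big(\|m\|^2_{1,\rho}+\|u\|^2_{1,\rho}\big)dt\le CR^2M^3\le CM^7.
$$
Summing over unit intervals and using $\sigma^{-1}\le M$, we arrive at the crude bound
\begin{equation}\label{crude}
\int_0^te^{-\sigma(t-s)}\big(\|m\|^2_{1,\rho}+\|u\|^2_{1,\rho}\big)ds\le CM^8.
\end{equation}

\emph{Step 3. The estimate for $\eta$.} Put $\xi:=|\eta|^{q/2}$ and $X:=\|\xi\|^2_\rho$. Multiply \eqref{eta} by $q\rho|\eta|^{q-2}\eta$ and integrate by parts. Since $4(q-1)/q\ge3$, we find, using \eqref{rho} and \eqref{cubic},
\begin{align*}
X'&+q(\alpha+\mu)X+3\|\nabla\xi\|^2_\rho\\
&\le\int(u\cdot\nabla\rho+\Delta\rho)\xi^2dx+C\int\rho|b|\xi^{1-2/q}\big(|\nabla\xi|+R^{-1}\xi\big)dx\\
&\le CR^{-1}M\|\xi\|^2_{1,\rho}+\|\nabla\xi\|^2_\rho+C\int\rho|b|^2\xi^{2-4/q}dx.
\end{align*}
Here $C$ depends only on $q$, and we fix $C_2$ so that $CR^{-1}M\le\sigma/2$. Let $s=2q/(q-2)$. By H\"older's inequality, the embedding $W^{1,2}(Q)\subset L^{q-2}(Q)$ and Young's inequality, for every $\tau>0$,
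\begin{align*}
\int_Q|b|^2\xi^{2-4/q}dx&\le\|b\|^2_{L^s(Q)}\|\xi\|^{2-4/q}_{L^{q-2}(Q)}\\
&\le\tau\|\xi\|^2_{W^{1,2}(Q)}+C\tau^{1-q/2}\|b\|^q_{L^s(Q)}.
\end{align*}
By \eqref{GN}, $\|b\|^q_{L^s(Q)}\le C\|b\|_{L^2_b}^{q-2}\|b\|^2_{W^{1,2}(Q)}$. We take $\tau$ to be a small multiple of $\sigma$ and sum over $Q$:
\begin{equation}\label{X}
X'+(q\alpha+q\mu-\sigma)X\le C\big(\sigma^{-1/2}\|b\|_{L^2_b}\big)^{q-2}\|b\|^2_{1,\rho}.
\end{equation}

\emph{Step 4. Closing the estimate.} Let $\ell:=\sigma^{-1}\lambda^{-2}\|b\|_{L^2_b}^2$. Since $\mu$ vanishes for $t\ge t_0$, \eqref{loc} gives $\|b\|_{L^2_b}\le\lambda\|m\|_b+CA\mu$. By \eqref{msmall} and \eqref{lam},
$$
\ell\le C\Big(\frac K\lambda+\frac{\sigma^{-1}A^2\mu^2}{\lambda^2}\Big)\le C\,\frac{K+\sigma^{-1/2}A\,1_{t<t_0}}\lambda.
$$
Using \eqref{lam} again, and \eqref{M}, we deduce
\begin{equation}\label{ell}
\ell\le C/L,\qquad\lambda\ell\le CM^3.
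\end{equation}
Consider $Y:=\Lambda^{-q}X=\kappa^{-q}(\log M)^q\lambda^{1-q}X$. By \eqref{lam}, the logarithmic derivative of $\lambda^{1-q}$ is at most $(q-1)(\mu+\sigma/2)\le q\mu+(q-2)\sigma$. Also $\|b\|_{1,\rho}\le\lambda(\|m\|_{1,\rho}+\|u\|_{1,\rho})$. So \eqref{X} and \eqref{ell} give
\begin{align*}
Y'+q(\alpha-\sigma)Y+\sigma Y&\le C(\log M)^q\lambda\,\ell^{(q-2)/2}\big(\|m\|^2_{1,\rho}+\|u\|^2_{1,\rho}\big)\\
&\le CM^4L^{-(q-4)/2}\big(\|m\|^2_{1,\rho}+\|u\|^2_{1,\rho}\big).
\end{align*}
By the choice of $q$, we have $L^{(q-4)/2}=L_0^{12/\eb}M^{12}$. Hence \eqref{gron} and \eqref{crude} yield
$$
Y(t)\le C\Lambda(0)^{-q}\|\rot u_0\|^q_{L^q(\R^2)}+CL_0^{-12/\eb},
$$
uniformly in $x_0$. Taking $L_0$ large and then $\delta$ small, we get $\|\eta(t)\|_{L^q_b}\le\Lambda(t)/2$, as required.
\end{proof}

We can now show that a bound $M$ which is too large improves itself. Put
$$
\Pi(t):=\sigma^{-1}V(t)\Phi(t).
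$$

\begin{corollary}\label{Cself}
For every $\eb\in(0,1)$ there is $C_\eb^*\ge3$ such that, with $\nu=\eb/12$, for every $t\in[0,T]$,
\begin{equation}\label{self}
M\ge C^*_\eb\Pi(t)^{1+\eb}\quad\Longrightarrow\quad\|u(t)\|_b\le M^{1-\nu}.
\end{equation}
Consequently, under \eqref{GA} and \eqref{sig} alone,
\begin{equation}\label{glob}
\sup_{t\le T}\|u(t)\|_b\le C^*_\eb\Pi(0)^{1+\eb}.
\end{equation}
\end{corollary}
\begin{proof}
Under the hypothesis of \eqref{self}, the numbers $V,\Phi,\Pi$ at time $t$ lie in $[1,M]$. We claim that
\begin{equation}\label{half}
\|u(t)\|_b\le C_\eb M^\nu(M\Pi)^{1/2}.
\end{equation}
For $t<t_0$ this follows from \eqref{loc}, since $A\le2V\le2\Pi$. For $t\ge t_0$, put $R=C_1M/\sigma$ and $r=(MV/(\sigma\Phi))^{1/2}$, so that $1\le r\le R$. We combine Proposition \ref{Pvort}, with $\nu$ in place of $\eb$, with \eqref{interp} and \eqref{en}:
$$
\|u(t)\|_b\le C_\eb\big(rM^\nu\Phi+r^{-1}RV\big).
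$$
This is \eqref{half}. Now $\Pi\le M^{1/(1+\eb)}\le M^{1-6\nu}$, so $\|u(t)\|_b\le C_\eb M^{1-2\nu}$. Since $M\ge C_\eb^*$, this proves \eqref{self} if $C^*_\eb$ is large.

The function $\Pi$ decreases and $\Pi(0)\ge\max\{A,\sigma^{-1}\}$. If \eqref{glob} failed, we could take $M=\sup_{t\le T}\|u(t)\|_b$ in \eqref{M}, and \eqref{self} would give the contradiction $M\le M^{1-\nu}$.
\end{proof}

\section{Global well-posedness: the case of rough external forces}\label{s5}
The bounds of Section \ref{s4} involve only the $L^2_b$-norms of $u_0$, $f$ and $h$, so we can pass to general data.

\begin{theorem}\label{Twp}
Let $\alpha\ge0$, $u_0\in H_b$, and let $g\in W^{-1,2}_b$ be divergence free. Then \eqref{NS} has a unique global weak solution. For every $T$, the quantity $\mathcal N_T(u)$ is bounded in terms of $T$, $\|u_0\|_b$ and $\|g\|_{W^{-1,2}_b}$ only.
\end{theorem}
\begin{proof}
Uniqueness follows from Proposition \ref{Pstab}. For existence, write $g$ as in \eqref{fh}. By \cite[Appendix 1]{Z}, for every $v\in H_b$ and $n\ge1$ there is a compactly supported divergence free field which equals $v$ on $B^n_0$ and has $L^2_b$-norm at most $C\|v\|_b$; it is obtained by cutting off the stream function. We apply this to $u_0$ and $f$, cut off $h$ directly, and mollify. We obtain $u_0^n,f^n,h^n\in C_0^\infty$ which converge to $u_0,f,h$ in $L^2_{\theta_0}$. They satisfy \eqref{GA} with numbers independent of $n$, such that
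\begin{equation}\label{GAn}
G_0\le C(1+\|f\|_b),\qquad G_1\le C\|h\|_b,\qquad A\le C(G+\|u_0\|_b).
\end{equation}
Let $u^n$ be the corresponding smooth solutions. Estimates \eqref{glob} and \eqref{en} with $\sigma=1/(1+T)$ bound $\mathcal N_T(u^n)$ in terms of $A$ and $T$. By Proposition \ref{Pstab}, $u^n$ converges to some $u$ in $C([0,T],L^2_{\theta_0})$, and $\nabla u^n$ converges in $L^2(0,T;L^2_{\theta_0})$. By \eqref{cubic}, $u^n\to u$ in $L^3(0,T;L^3_{\theta_0})$. This and \eqref{ploc} allow us to pass to the limit in the inertial term and in the pressure. The bound on $\mathcal N_T$ passes to the limit by lower semicontinuity.
\end{proof}

The proof also gives $\|u(t)\|_b\le\liminf_n\|u^n(t)\|_b$ for every $t$. It is therefore enough to prove the upper bounds below for smooth solutions, in terms of the numbers \eqref{GAn}.

\section{Dissipativity and attractors}\label{s6}
We now prove the main result.

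\begin{theorem}\label{Tdis}
Let $\alpha>0$ and $\eb>0$. There are $C,\beta>0$, depending only on $\alpha$ and $\eb$, such that \eqref{main} holds for every divergence free $g\in W^{-1,2}_b$, every $u_0\in H_b$ and all $t\ge0$. If $g\in H_b$, then also
\begin{equation}\label{main2}
\|u(t)\|_b\le C\big(1+\|u_0\|_b+\|g\|_b\big)^8e^{-\beta t}+C\big(1+\|g\|_b\big)^{2+\eb}.
\end{equation}
\end{theorem}
\begin{proof}
We may assume that $u$ is smooth and $\eb\le1/6$. Take $\sigma=\min\{1,\alpha\}$, so that \eqref{sig} holds for all $T$. With $G_*:=G(G_0+G_1^2)$ we have
$$
\Pi(t)\le C_\alpha\big(G_*+A^6e^{-\sigma t/2}\big),
$$
where we may take $C_\alpha\ge\sigma^{-1}$. By \eqref{glob}, $\|u(t)\|_b\le M_0:=CA^7$ for all $t\ge0$.

Put $M_\infty:=C_\eb^*(2C_\alpha G_*)^{1+\eb}$, so that $M_\infty\ge\max\{3,G,\sigma^{-1}\}$. Suppose that $M\ge M_\infty$ and $\|u(t)\|_b\le M$ for all $t\ge s$. Section \ref{s4} uses only that $u_0\in H^\infty$, so we may apply \eqref{self} to $u(s+\cdot)$, with $M$ in the role of $A$. The corresponding $\Pi$ is at most $2C_\alpha G_*$ after time $12\sigma^{-1}\log M$. Hence
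$$
\|u(t)\|_b\le M^{1-\nu}\quad\text{for}\quad t\ge s+12\sigma^{-1}\log M.
$$
We apply this successively to $M_k=M_0^{(1-\nu)^k}$, as long as $M_k\ge M_\infty$. The waiting times form a geometric progression, so
$$
\|u(t)\|_b\le M_\infty\quad\text{for}\quad t\ge t_1:=12(\sigma\nu)^{-1}\log M_0.
$$
Let $\beta=\sigma\nu/84$. Then $e^{\beta t_1}=M_0^{1/7}$, and for all $t\ge0$
$$
\|u(t)\|_b\le M_0^{8/7}e^{-\beta t}+M_\infty\le CA^8e^{-\beta t}+CG_*^{1+\eb}.
$$
By \eqref{GAn}, $G_*\le C(1+\|g\|_{W^{-1,2}_b})^3$. If $g\in H_b$, we take $f=g$, $h=0$ and get $G_*\le C(1+\|g\|_b)^2$. Replacing $\eb$ by $\eb/3$ gives both estimates.
\end{proof}

Let $S(t):H_b\to H_b$ be the solution semigroup. As in \cite{Z}, a \emph{locally compact global attractor} is a strictly invariant set which is bounded in $H_b$, is compact in $L^2_{loc}$, and attracts bounded subsets of $H_b$ in the topology of $L^2_{loc}$.

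\begin{corollary}
For $\alpha>0$ and every divergence free $g\in W^{-1,2}_b$, the semigroup $S(t)$ has a locally compact global attractor. Its radius in $H_b$ is at most $C(1+\|g\|_{W^{-1,2}_b})^{3+\eb}$, and at most $C(1+\|g\|_b)^{2+\eb}$ if $g\in H_b$.
\end{corollary}
\begin{proof}
By Theorem \ref{Twp} and Proposition \ref{Pstab}, each $S(t)$ is continuous in $L^2_{loc}$ on bounded subsets of $H_b$. Theorem \ref{Tdis} gives a closed absorbing ball $\mathcal B$ of the stated radius. The set $S(1)\mathcal B$ is also bounded and absorbing, and we claim that it is precompact in $L^2_{loc}$.

Take a sequence of solutions starting in $\mathcal B$. It is bounded in $L^2(0,1;W^{1,2}_{loc})$, and its time derivatives are bounded in $L^2(0,1;W^{-1,2}_{loc})$. By the Aubin-Lions lemma, a subsequence converges in $L^2_{loc}$ at some time $s\in(0,1)$. By the continuity of $S(1-s)$, it converges at time one. This proves the claim. The standard existence theorem (see \cite{BV}) now shows that the $\omega$-limit set of $\mathcal B$ is the attractor. It lies in $\mathcal B$, since $\mathcal B$ is closed in $L^2_{loc}$.
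\end{proof}

\section{Classical Navier-Stokes problem: upper and lower bounds for the growth}\label{s7}
In this section $\alpha=0$. We start with the upper bounds.

\begin{theorem}\label{Tup}
Let $\eb>0$ and $u_0,g\in H_b$. Then
$$
\|u(t)\|_b\le C_\eb\big(1+\|u_0\|_b+\|g\|_b\big)^7(1+t)^{5/2+\eb},\qquad t\ge0.
$$
For divergence free $g\in W^{-1,2}_b$ the same holds with $\|g\|_{W^{-1,2}_b}$ in place of $\|g\|_b$ and $3$ in place of $5/2$.
\end{theorem}
\begin{proof}
Take $T=1+t$ and $\sigma=1/T$. Then $V(0)\le2AT$ and $\Phi(0)\le2A^5T^{1/2}+G_1^2T$. Thus $\Pi(0)\le CA^6T^3$ in general, and $\Pi(0)\le CA^6T^{5/2}$ if $G_1=0$. It remains to apply \eqref{glob} with $\min\{\eb/3,1/6\}$ in place of $\eb$.
\end{proof}

Under the assumptions of \cite{CZ} the maximum principle gives $\|\rot u(t)\|_{L^\infty}\le C(1+t)$. Since $\|u\|_{L^\infty}\le C(\|u\|_b+\|\rot u\|_{L^\infty})$, the exponent $5/2+\eb$ then holds for the $L^\infty$-norm too.

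We turn to the lower bound.

\begin{theorem}\label{Tlow}
Let $\alpha=0$ and $g=0$. There are $c>0$ and a smooth divergence free $u_0$, bounded together with all its derivatives, such that $\|u(t)\|_b\ge c\log t$ for all large $t$. In particular, $\|u(t)\|_{L^\infty}\to\infty$ as $t\to\infty$.
\end{theorem}

The building blocks are the following finite energy solutions.

\begin{lemma}\label{Lblock}
For every large $T$ there is a smooth solution $u^T$ with $\alpha=0$, $g=0$ and $u^T(0)\in C_0^\infty(B^T_0)$ such that $\|\nabla^ku^T(0)\|_{L^\infty}\le C_k$ for all $k\ge0$ and
$$
\sup_{|y|\le T-1}\|u^T(t)\|_{L^2(B^1_y)}\ge c\log T,\qquad t\in[T,T+1].
$$
The constants $C_k$ and $c>0$ do not depend on $T$.
\end{lemma}
\begin{proof}
\emph{Step 1. A single vortex.} Let $Z_0(x)=\phi(x)x^\perp$, where $\phi\in C_0^\infty(B^1_0)$ is radial and equals one on $B^{1/2}_0$. Let $\zeta$ be a smooth radial function which equals one for $\frac13\le|x|\le\frac32$ and vanishes for $|x|\le\frac14$ and $|x|\ge2$. For $0\le s\le1$ put
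$$
Z(s):=Z_0+\zeta\,(e^{s\Delta}Z_0-Z_0).
$$
The field $Z_0$ has a radial stream function, and the heat flow preserves this property. So $Z(s)$ is a radial function times $x^\perp$, and it is divergence free. It equals $x^\perp$ for $|x|\le\frac14$, vanishes for $|x|\ge2$, and is bounded in every $C^k$ uniformly in $s$. Moreover,
$$
Z(s)-e^{s\Delta}Z_0=-(1-\zeta)\int_0^se^{s'\Delta}\Delta Z_0\,ds',
$$
and the supports of $1-\zeta$ and $\Delta Z_0$ are at distance at least $1/6$. The Gaussian decay of the heat kernel gives
\begin{equation}\label{res}
\|(\partial_s-\Delta)Z(s)\|_{L^2}\le Ce^{-c/s},\qquad 0<s\le1.
\end{equation}

\emph{Step 2. Nested vortices.} Identify $\R^2$ with $\mathbb C$, so that $x^\perp=ix$. Let $n$ be the largest integer with $16^n\le T^{1/4}$. Put $\Omega_0=0$ and
$$
r_j:=16^{-j}T,\qquad\Omega_j:=\pi(16^j+j)/T,\qquad 1\le j\le n.
$$
Then $\pi\le r_j\Omega_j\le2\pi$, $r_j\ge T^{3/4}$ and $\sum_j\Omega_j\le CT^{-3/4}$. Define the centers by
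$$
a_1:=0,\qquad a_{j+1}(t):=a_j(t)+\frac{(-1)^j}{4\Omega_j}e^{i\Omega_jt},\qquad 1\le j<n.
$$
Since $|a_{j+1}-a_j|<r_j/8$ and $2r_{j+1}=r_j/8$, we have
\begin{equation}\label{nest}
\overline{B^{2r_{j+1}}_{a_{j+1}}}\subset B^{r_j/4}_{a_j}.
\end{equation}
For $t\in[0,T+1]$ we have $t/r_j^2\le2T^{-1/2}$, and we put
$$
v_j(t,z):=(\Omega_j-\Omega_{j-1})\,r_j\,Z\Big(\frac t{r_j^2},\frac z{r_j}\Big),\qquad
U_j(t,x):=\sum_{k=1}^jv_k(t,x-a_k(t)).
$$
Let $U_0=0$ and $U=U_n$. From \eqref{nest} and the identity $\dot a_{j+1}=\dot a_j+\Omega_j(a_{j+1}-a_j)^\perp$, induction gives
\begin{equation}\label{core}
\begin{aligned}
U_{j-1}&=\dot a_j+\Omega_{j-1}(x-a_j)^\perp&&\text{on }B^{2r_j}_{a_j},\\
U_j&=\dot a_j+\Omega_j(x-a_j)^\perp&&\text{on }B^{r_j/4}_{a_j}.
\end{aligned}
\end{equation}
Write $z=x-a_j$ and $v_j=\gamma_j(t,|z|)z^\perp$. By the first line of \eqref{core}, passing from $U_{j-1}$ to $U_j$ changes the expression $\Dt U+(U,\nabla)U-\Delta U$ by
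\begin{multline*}
(\Dt-\Delta)v_j+\Omega_{j-1}\big((z^\perp,\nabla)v_j+v_j^\perp\big)+(v_j,\nabla)v_j\\
=(\Dt-\Delta)v_j-(2\Omega_{j-1}\gamma_j+\gamma_j^2)\,z,
\end{multline*}
where $\Dt$ is taken at fixed $z$. The last term is the gradient of a compactly supported radial function of $z$. By \eqref{res}, $U$ therefore solves the Navier-Stokes equations with a compactly supported pressure and a residual force $F$, and
$$
\|F(t)\|_{L^2}\le Ce^{-cT^{1/2}},\qquad\|\nabla U(t)\|_{L^\infty}\le C\sum_j\Omega_j\le CT^{-3/4}.
$$
Let $u^T$ be the exact solution with $u^T(0)=U(0)$. The usual energy estimate for the difference is
$$
\frac d{dt}\|u^T-U\|_{L^2}\le\|\nabla U\|_{L^\infty}\|u^T-U\|_{L^2}+\|F\|_{L^2}.
$$
For large $T$ it gives
\begin{equation}\label{close}
\|u^T(t)-U(t)\|_{L^2}\le CTe^{CT^{1/4}-cT^{1/2}}\le1,\qquad t\le T+1.
\end{equation}

\emph{Step 3. The phases.} Since $e^{i\Omega_kT}=(-1)^k$,
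\begin{equation}\label{phase}
\dot a_j(t)=\frac i4\sum_{k=1}^{j-1}(-1)^ke^{i\Omega_kt}=\frac i4\sum_{k=1}^{j-1}e^{i\Omega_k(t-T)}.
\end{equation}
In particular, $|\dot a_j(0)|\le1/4$. The field $U(0)$ vanishes outside $B^{2r_1}_0$. For $x$ in this ball, let $j$ be the largest index with $x\in B^{2r_j}_{a_j(0)}$. Then $U(0,x)=U_j(0,x)$, and \eqref{core} gives
$$
|U(0,x)|\le\tfrac14+Cr_j\Omega_j\le C.
$$
For $k\ge1$ we have $\|\nabla^kU(0)\|_{L^\infty}\le C_k\sum_jr_j^{-k}\le C_k$.

For $t\in[T,T+1]$, \eqref{phase} gives $|\dot a_n(t)|\ge\frac14(n-1-\sum_k\Omega_k)\ge\frac14(n-2)$. By \eqref{core}, $\dot a_n$ is the mean value of $U$ over $B^1_{a_n}$. So \eqref{close} yields
$$
\|u^T(t)\|_{L^2(B^1_{a_n(t)})}\ge\tfrac14(n-2)-1\ge c\log T.
$$
Since $|a_n|\le r_1$, the lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tlow}]
Let $T$ run over the integers $T\ge T_0$, with $T_0$ large. Given numbers $D_T\ge T$, choose points $y_T$ inductively so that $|y_T-y_{T'}|\ge D_T+D_{T'}$ for $T\ne T'$, and put
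$$
u_0(x):=\sum_{T\ge T_0}u^T(0,x-y_T).
$$
The supports are disjoint, so $\|\nabla^ku_0\|_{L^\infty}\le C_k$ for every choice of the $D_T$. By Theorem \ref{Twp}, $\mathcal N_{T+1}(u)$ and $\mathcal N_{T+1}(u^T)$ are bounded in terms of $T$ alone. The difference $u_0-u^T(0,\cdot-y_T)$ is bounded by an absolute constant and vanishes on $B^{D_T}_{y_T}$. So its squared norm in $L^2_{\theta_{y_T}}$ is at most $C/D_T$. Proposition \ref{Pstab} gives
$$
\|u(t)-u^T(t,\cdot-y_T)\|^2_{L^2(B^T_{y_T})}\le C(T)/D_T,\qquad t\le T+1,
$$
where $C(T)$ does not depend on the numbers $D_{T'}$ or the points $y_{T'}$. We take $D_T=\max\{T,C(T)\}$. Lemma \ref{Lblock} then gives $\|u(t)\|_b\ge c\log T-1$ on $[T,T+1]$ for every $T\ge T_0$, which proves the theorem.
\end{proof}

\begin{remark}
Lemma \ref{Lblock} also answers a related question raised in the introduction of \cite{Ga}. Even for finite energy flows in the plane, the energy in a unit ball cannot be bounded, uniformly in time, in terms of the initial energy density alone.
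\end{remark}

\section{Appendix: Recovering the velocity from the vorticity}\label{sA}
\begin{proof}[Proof of Lemma \ref{Ldc}]
Let $E=\frac1{2\pi}\log|x|$ and $\Gamma:=E-E*\chi$. Since $\chi$ is radial, the mean value property shows that $\Gamma$ vanishes outside $B^1_0$. Also $\nabla\Gamma\in L^1$ and $\Delta(\Gamma*\varphi)=\varphi-\chi*\varphi$. By the Calder\'on-Zygmund inequality, the operator $\varphi\mapsto\nabla^\perp\Gamma*\varphi$ is bounded from $L^s(\R^2)$ to $W^{1,s}(\R^2)$ for $1<s<\infty$. Because of the support of $\Gamma$, this implies
$$
\|\nabla^\perp\Gamma*\varphi\|_{W^{1,s}(B^1_z)}\le C_s\|\varphi\|_{L^s(B^2_z)}.
$$
Now $u-\bar u=\Gamma*\Delta u=w_1+w_2$, where
$$
w_1:=\nabla^\perp\Gamma*\eta,\qquad w_2:=\nabla^\perp\Gamma*\rot m.
$$
This gives $\|w_1\|_{W^{1,q}_b}\le C\Lambda$ and the bound for $w_2$ in \eqref{dec}. Taking the derivative in $\rot m$ outside the convolution, we also get $\|w_2\|_b\le C\|m\|_b$. Hence
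\begin{equation}\label{A1}
\|u-\bar u\|_b\le C\Lambda.
\end{equation}

Next, let $\chi_r=r^{-2}\chi(\cdot/r)$ and $\Psi:=E*(\chi-\chi_2)$. By the mean value property again, $\Psi\in C_0^\infty(\R^2)$. Since $\Delta[\Psi(\cdot/r)]=\chi_r-\chi_{2r}$,
$$
(\chi_r-\chi_{2r})*u=\nabla^\perp[\Psi(\cdot/r)]*(\eta+\rot m).
$$
For $r\ge1$, the integral of $|\eta|+|m|$ over a ball of radius $2r$ is at most $Cr^2\Lambda$. Putting all derivatives on the kernel, we obtain
\begin{equation}\label{A2}
\|\nabla^k(\chi_r-\chi_{2r})*u\|_{L^\infty}\le Cr^{1-k}\Lambda,\qquad k=0,1,\quad r\ge1.
\end{equation}
We also have the elementary bounds
$$
\|\chi_r*u\|_{L^\infty}\le Cr^{-1}\|u\|_{b,r},\qquad\|\nabla\chi_r*u\|_{L^\infty}\le Cr^{-1}\|u\|_b.
$$
Write
$$
\bar u=\chi_{2^N}*u+\sum_{j=0}^{N-1}(\chi_{2^j}-\chi_{2^{j+1}})*u.
$$
Choosing $2^N\le r<2^{N+1}$ and using \eqref{A1} and \eqref{A2} with $k=0$, we get \eqref{interp}. Choosing $2^N\le M<2^{N+1}$ and using \eqref{A2} with $k=1$, we get $\|\nabla\bar u\|_{L^\infty}\le C\Lambda\log M$. This completes the proof.
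\end{proof}

\end{document}
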